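# Effect of strong diagonal disorder on the Curie temperature and conductivity of the double exchange model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double exchange model with Ising core spins, hopping $t$ and Lorentzian site energies of width $\Gamma$, proposed by Allub and Alascio for La$_{1-x}$Sr$_x$MnO$_3$. We work on the lattice $\mathbb Z^d$, with no alloy analogy or mean field approximation.

For $\Gamma\gg t$ we prove that the Curie temperature is of order $t^{2k}/\Gamma^{2k-1}$, rather than the mean field $t^2/\Gamma$. The integer $k\ge2$ is fixed by the carrier concentration through percolation thresholds. Apart from the thresholds themselves, the law holds at all concentrations in two dimensions. On the cubic lattice it holds below a concentration close to $0.136$, and above that value we obtain bounds that do not match.

The magnetization rises through a sequence of plateaus, and the electrons are localized on both sides of the transition. The upper bound on the Curie temperature and the localization also hold for classical Heisenberg spins.

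## I. INTRODUCTION

The colossal magnetoresistance of doped manganites [1] raised the question of how a ferromagnetism produced by moving electrons survives when disorder localizes them.

The mechanism is Zener's double exchange (DE) [2], which Anderson and Hasegawa [3] expressed as a spin dependent hopping. Allub and Alascio [4] added Lorentzian site energies. Using an alloy analogy, a mean field entropy and Ziman's localization criterion, they obtained the Curie temperature $T_C$, the magnetization, and a phase diagram with metallic and insulating regions. Expanded to second order in $t$, their free energy gives, at concentration $n$ and connectivity $K$,

$$T_C\simeq \frac{2K}{3\pi}\sin^2(\pi n)\,\frac{t^2}{\Gamma}.\tag{1}$$

Later, Sheng *et al.* [5] studied the localization numerically. Letfulov and Freericks [6] and Auslender and Kogan [7] applied dynamical mean field theory, and Narimanov and Varma [8] a variational mean field. Motome and Furukawa [9] used Monte Carlo simulations, and Bouzerar and Cépas [10] a local random phase approximation. Kumar and Majumdar [11] reached the localized regime at $n=0.1$ and $0.3$. They related $T_C$ to the kinetic energy, which is again of order $t^2/\Gamma$, and observed that weak bonds disorder well below $T_C$.

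For dilute magnets it has long been argued that $T_C$ is set by the weakest exchange needed for percolation [12]. On the rigorous side, Freericks, Lieb and Ueltschi [13] bounded the energy that a boundary costs free fermions in a clean lattice. We know of no earlier proof that determines the order of $T_C$ in the disordered DE model.

Here we make the percolation idea exact for the model of Ref. [4]. At strong disorder an electron gains energy only on paths that visit both a filled and an empty site. A closed path of length $2j$ gains about $t^{2j}/\Gamma^{2j-1}$, and order sets in at the first $j$ for which these paths percolate. The proof must also control sites close to the Fermi level, where perturbation theory fails, and many-spin interactions of both signs.

Section II describes the model and derives the estimates. Section III gives the Curie temperature, the magnetization and the phase diagram.

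## II. MODEL

We take the Hamiltonian of Ref. [4] on $\mathbb Z^d$, $d\ge2$, with core spins $\sigma_x=\pm1$. In the strong coupling limit $J\to\infty$, only the state parallel to the core spin can be occupied, and the Coulomb term drops out. In this section energies and temperatures are in units of $\Gamma$, and $\lambda=t/\Gamma$. The electrons are described by

$$h_\sigma=h_0+V,\qquad (h_0)_{xx}=v_x=\epsilon_x-\mu,\qquad V_{xy}=-\lambda\,\delta_{\sigma_x\sigma_y}\quad(|x-y|=1).\tag{2}$$

The $\epsilon_x$ are independent, with density $1/[\pi(1+\epsilon^2)]$. Distances are lattice distances unless stated otherwise, and $B(x,r)$ is a ball. For fixed site energies, the spins have weight $e^{-\Omega/T}$, where

$$\Omega(\sigma)=-T\,{\rm Tr}\ln(1+e^{-h_\sigma/T}).$$

We write $\langle\cdot\rangle$ for the thermal average and $\mathbb E$ for the disorder average. The *Heisenberg model* has classical unit spins, and $\delta_{\sigma_x\sigma_y}$ is replaced by the overlap of the two spinors.

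The spins fluctuate in a cube $\Lambda$ and equal $+1$ outside it. The electrons move in a larger cube, which is sent to $\mathbb Z^d$ first. Differences of $\Omega$ converge in this limit, being integrals of finitely many matrix elements of the Fermi function $f(h)$.

The magnetization $m$ is any limit point of $|\Lambda|^{-1}\sum_{x\in\Lambda}\mathbb E\langle\sigma_x\rangle$ as $\Lambda$ grows. We define $T_C$ as the supremum of the temperatures at which some limit point is nonzero.

A site has type *low* if $v_x<0$ and type *high* otherwise. Let $p$ be the probability of a low site and $q=\min(p,1-p)$. Since $\|V\|\le2d\lambda$, the electron concentration is $n=p+O(\lambda+T)$. We keep $p$ fixed and take $\lambda$ small after all other parameters have been chosen. Constants $c,C$ do not depend on $\lambda$, $T$ or the volumes.

### A. Expansion in the hopping

Fix $0<\delta<1$. A site is *resonant* if $|v_x|<\delta$, which has probability at most $\delta$. It is *$r$-clear* if its distance from every resonant site is at least $r$.

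Let $h=h_0+V$ act on any finite set of sites, with any Hermitian nearest neighbor hopping $|V_{xy}|\le\lambda$. Let $P_r$ project on the $r$-clear sites, and $\Pi$ on the eigenstates of $h$ with energy in $(-\delta/2,\delta/2)$.

**Lemma 1.** (a) $\|P_r\Pi\|\le(4d\lambda/\delta)^r$.

(b) If $x$ is $r$-clear, $r\ge1$, then uniformly in $T\ge0$,

$$f(h)_{xy}=\sum_{l<r}\ \sum_{x=x_0,\dots,x_l=y}V_{x_0x_1}\cdots V_{x_{l-1}x_l}\,f[v_{x_0},\dots,v_{x_l}]+O(\lambda^r).\tag{3}$$

Here $f[\cdots]$ is the divided difference. It is $O(1)$, and it is $O(T)$ if $l\ge1$ and the walk visits only one type of site.

*Proof.* (a) From $P_rh_0\Pi=P_r\Pi h\Pi-P_rVP_{r-1}\Pi$ we get
$$\delta\|P_r\Pi\|\le\tfrac\delta2\|P_r\Pi\|+2d\lambda\|P_{r-1}\Pi\|.$$
Iterating gives the claim.

(b) Take a smooth $0\le\chi\le1$, equal to one on $[-\delta/4,\delta/4]$ and supported in $(-\delta/2,\delta/2)$. Put $g=(1-\chi)f$. By (a), replacing $f(h)_{xy}$ by $g(h)_{xy}$ costs $O(\lambda^r)$.

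Since $|f^{(l)}(e)|\le C|e|^{-l}$, each derivative of $g$ is bounded in $L^2$, uniformly in $T$. Hence
$$g(e)=g(0)+\int\frac{e^{ise}-1}{is}\,u(s)\,ds,\qquad \int(1+|s|)^r|u(s)|\,ds\le C.$$
Insert the Dyson expansion of $e^{is(h_0+V)}$, whose remainder at order $r$ is at most $(2d\lambda|s|)^r/r!$. This gives (3) with bounded divided differences of $g$. They equal those of $f$, because the walks avoid resonant sites.

For a walk of one type, the divided difference is $f^{(l)}(e)/l!$ at some $|e|\ge\delta$, and $|f^{(l)}(e)|\le CT|e|^{-l-1}$. ∎

For $j\ge1$, call a bond *$j$-active* if both types occur within distance $j-1$ of its endpoints. No bond is $0$-active. A closed walk of length at most $2j$ stays within distance $j-1$ of each of its bonds. If it visits both types, all its bonds are therefore $j$-active.

Suppose that a bond $\{x,y\}$ is not $j$-active and has $(2j+1)$-clear endpoints. If its hopping is $\tau V_{xy}$, then $d\Omega/d\tau=2\,{\rm Re}\,V_{yx}f(h)_{xy}$. By (3), switching this bond on or off changes $\Omega$ by at most

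$$C(\lambda^{2j+2}+\lambda^2T),\tag{4}$$

whatever the other hoppings are. By continuity this also holds at $T=0$.

### B. Percolation of the active bonds

A *$j$-cluster* is a connected component of the graph of $j$-active bonds. Let $\theta_j$ be the probability that a given site lies in an infinite $j$-cluster. The case $j=1$ is known as AB percolation [14].

For $j\ge2$, let $p_j$ be the site percolation threshold of $\mathbb Z^d$ when sites at distance at most $2j$ are neighbors. Let $p_1$ be the threshold of the even sublattice when sites at distance $2$ are neighbors. Thus $p_1\ge p_2\ge\cdots$. We use two standard facts on independent site percolation with finite range.

**(P1)** Below the threshold, the cluster radius has an exponential tail [15].

**(P2)** Above the threshold, fix $a>0$ and let $L\to\infty$. With probability tending to one, any two open paths of diameter at least $aL$ in a cube of side $L$ are joined inside the concentric cube of side $2L$.

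(P2) is the local form of the Grimmett–Marstrand theorem [16]. The accounts in Ref. [17] are written for bonds, and we use the site version. It enters only our results on the ordered phase.

**Lemma 2.** (a) The radius of a $j$-cluster has an exponential tail if $q<p_j$. The same holds if $j=1$, $d=2$ and $q\ne p_1$.

(b) Let $j\ge2$ and $q>p_j$. Then $\theta_j>0$. With probability tending to one, any two active paths of diameter at least $L/2$ in a cube of side $7L$ are joined by active bonds inside the concentric cube of side $17L$.

*Proof.* (a) A $j$-active path stays within distance $j$ of a sequence of minority sites with steps at most $2j$. For $j=1$ the types alternate, so these sites lie on one sublattice. Now apply (P1).

In $d=2$ we have $p_1=1-p_c<1/2$, where $p_c$ is the site threshold of the square lattice [18]. A 1-active path lies either in the set of even low and odd high sites, or in its complement. Each set is an independent site percolation with densities at most $1-q$. If $q>p_1$, then $1-q<p_c$, and (P1) applies again.

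(b) Call a bond *low* if a low site lies within distance $j-1$ of its endpoints, and define *high* bonds likewise. Active bonds are those that are both. Two low sites at distance at most $2j$ are joined by low bonds along any shortest path. Conversely, a path of low bonds stays within distance $j$ of a sequence of low sites with such steps. So (P2) applies to the low bonds, and also to the high bonds.

Suppose that two points of a cube are not joined by active bonds inside it. They are then separated by a minimal cutset of inactive bonds. Any minimal cutset is connected when bonds on a common plaquette are regarded as adjacent [19].

For $j\ge2$, the sites within distance $j-1$ of a bond cover every plaquette containing it. Adjacent inactive bonds are thus both low only or both high only, and the same is true of the whole cutset. Consequently, *two points joined by low bonds and also by high bonds are joined by active bonds*. This proves the second claim. The argument also applies to a point and infinity.

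With positive probability, an infinite low sequence and an infinite high sequence, with steps at most $2j$, both meet a given large cube. Keep the last site of each in the cube, and change the other sites of the cube to a checkerboard. The resulting event has positive probability. On it all bonds of the cube are active, and its sites are joined to infinity by both low and high bonds. Hence $\theta_j>0$. ∎

### C. The paramagnetic region

**Proposition 1.** Let $j\ge0$, and suppose that the radius of a $j$-cluster has an exponential tail. There are $C,a>0$ such that, for small $\lambda$ and all $T\ge C\lambda^{2j+2}$,

$$\mathbb E|\langle\sigma_x\rangle|\le Ce^{-a\,{\rm dist}(x,\Lambda^c)}.$$

This holds for any fixed boundary spins, and also in the Heisenberg model.

*Proof.* We split $\Omega$ into terms carried by balls, and show that the balls which matter do not percolate. Let $\eta>0$ be small and $R=48(j+1)$. We may assume $T\ge\lambda^{2j+2}$.

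*Decomposition.* Choose an endpoint $x$ of each bond $b=\{x,y\}$. Put
$$E_b^r=2\,{\rm Re}\int_0^1V_{yx}\,f(h_0+\tau V)_{xy}\,d\tau,$$
with the matrix restricted to $B(x,r)$. Up to a constant,

$$\Omega=\sum_b\Big[E_b^R+\sum_{r>R}\Phi_{b,r}\Big],\qquad \Phi_{b,r}=E_b^r-E_b^{r-1}.$$

If $B(x,R)$ has no resonant site, use (3) to extract from $E_b^R$ the closed walks of length at most $2j$ that visit both types. These involve only the spins of one $j$-cluster. The remainder $\Phi_{b,R}$ obeys the bound (4). If there is a resonant site, put $\Phi_{b,R}=E_b^R$. Every term is invariant under a common flip, or rotation, of its spins.

*Decay for $r>R$.* Work inside $B(x,r-1)$, and call a bond clear if both endpoints are $(j+2)$-clear there. Let $\rho(w)$ be the least number of clear bonds on a path from $x$ to $w$.

Suppose that $\rho(w)<(r-1)/2$ at some point with $|w-x|=r-1$. Then some self-avoiding path of $r-1$ steps has at least $(r-1)/4b_0$ resonant sites within distance $j+2$, where $b_0=|B(0,j+2)|$. For small $\delta$ this has probability at most
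$$(2d)^r\,2^{rb_0}\,\delta^{(r-1)/4b_0}\le\eta^r.$$

Outside this event we use a Combes–Thomas estimate [20]. Let $h$ be the restricted matrix, $G=(h-i\omega)^{-1}$ at a Matsubara frequency $|\omega|\ge\pi T$, and $P=P_{j+2}$. Lemma 1(a) gives
$$\|PGP\|\le 2/\delta+\|P\Pi\|^2/|\omega|\le C.$$

Since $\rho$ changes only across clear bonds, $\lambda^{-\rho/2}h\lambda^{\rho/2}=h+W$ with $W=PWP$ and $\|W\|\le2d\lambda^{1/2}$. The resolvent of $h+W$ is $G-GW(1+PGPW)^{-1}G$. Therefore
$$|G_{wx}|,\ |G_{xw}|\le\lambda^{\rho(w)/2}\big(|\omega|^{-1}+|\omega|^{-2}\big).$$

Now use $f(h)=\frac12-T\sum_\omega G$ and the resolvent identity between the radii $r-1$ and $r$. For small $\lambda$ this gives

$$|\Phi_{b,r}|/T\le Cr^d\lambda^{(r-1)/4}(T^{-2}+T^{-3})\le Cr^d\lambda^{(r-1)/8}\le\eta^r.$$

*Random cluster representation.* Following Ref. [21], write
$$e^{-(\Phi-\min\Phi)/T}=(1-\kappa)+\kappa\,w(\sigma),\qquad \kappa=1-e^{-(\max\Phi-\min\Phi)/T},\quad 0\le w\le1.$$
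Expand the product over all $\Phi_{b,r}$, and call a ball *open* when the second summand is chosen. Given the spins, the balls are open independently, with probabilities at most $\kappa$.

Given the open balls, the spin weight factorizes over the clusters formed by open balls and active bonds. A cluster that does not reach $\Lambda^c$ has zero mean spin by symmetry. Thus $|\langle\sigma_x\rangle|$ is at most the probability of a connection from $x$ to $\Lambda^c$ when the balls are opened independently with probabilities $\kappa$.

The preceding estimates give $\mathbb E\kappa_{b,r}\le3\eta^r$ for all $r\ge R$, once $\delta$ is small and $T/\lambda^{2j+2}$ is large.

*Connection probability.* A site is joined by active bonds to distance $L$ with probability at most $Ce^{-c_0L}$. Surround each such site by a ball of radius $L+j$, and enlarge each open ball by $L$. The presence of each resulting ball is decided by variables inside it, together with its own opening variable.

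A connection to distance $\ell\ge2L$ is covered by these balls. Indeed, it can enter or leave a smaller $j$-cluster only through an open ball.

In a shortest chain of intersecting balls, nonconsecutive members are disjoint. The odd members are thus independent, and so are the even ones. The probability of the chain is at most $\prod_i\pi_i^{1/2}$, where $\pi_i$ is that of its $i$th ball.

If the radii are $\varrho_i$, then $\ell\le2\sum_i\varrho_i$, and each center has at most $(5\varrho_{i-1}\varrho_i)^d$ positions, with $\varrho_0=1$. The connection probability is therefore at most $e^{-a\ell}\sum_{N\ge1}X^N$, where
$$X=\sum d\,(5\varrho^2)^d\,e^{2a\varrho}\,\pi^{1/2}$$
is summed over the kinds of ball. Choose $a=c_0/8$, then $L$ large, then $\eta$ small. This makes $X\le1/2$. ∎

### D. The ferromagnetic region

**Proposition 2.** Let $j\ge2$, $q>p_j$ and $\eta>0$. There are $c,C>0$ such that the following hold for small $\lambda$.

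(a) If $T\le c\lambda^{2j}$, the joint probability that $x$ lies in an infinite $j$-cluster and has $\sigma_x=-1$ is at most $\eta$, for every $x\in\Lambda$.

(b) If also $T\ge C\lambda^{2j+2}$, then $|m-\theta_j|\le5\eta$.

*Proof.* We use a Peierls argument on cells, with the coarse graining of percolation theory [22].

*Good cells.* Divide the lattice into cubic cells $Q_u$ of side $L>2j+1$. Let $Q_u^r$ be the union of the cells within $r$ of $u$. Distances between cells and diameters are taken in the maximum norm. Call a site *large* if its $j$-cluster has diameter at least $L$, and *small* otherwise.

For sites $x,y$ of opposite types, let $A(x,y)$ be the sum of the zero temperature divided differences in (3) over all shortest paths from $x$ to $y$. For given types it is a rational function of the energies, with a pole as $v_x,v_y\to0$. Up to sign, the coefficient of the pole is $\sum_{\rm paths}\prod v_w^{-1}$, the product being over the interior sites. Distinct paths give distinct monomials, so $A(x,y)\neq0$ almost surely.

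A cell $u$ is *good* if:

1. every cell of $Q_u^2$ contains a large site;
2. all large sites of $Q_u^2$ are joined by active bonds in $Q_u^8$;
3. $Q_u^{10}$ has no resonant site, and $|A(x,y)|\ge\delta$ for all $x,y\in Q_u^9$ of opposite types with $|x-y|\le j$.

These conditions involve only the energies in $Q_u^{10}$. By Lemma 2(b) and ergodicity, we can choose $L$ and then $\delta$ so that a cell is bad with an arbitrarily small probability $\eta_0\le\eta$. We also take $L$ so large that a site is large, but in a finite cluster, with probability at most $\eta$.

*Labels.* Give a good cell the label $\pm$ if all large sites of $Q_u^2$ have spin $\pm1$. Give all other cells the label $0$. By condition 1, adjacent nonzero labels agree. A cell labelled $-$ lies in $\Lambda$, since otherwise a neighboring cell would lie wholly outside and contain a large site with spin $+1$.

A good cell labelled $0$ has an active bond with unequal spins in $Q_u^8$. It therefore has a *witness*: a pair $x,y\in Q_u^9$ of opposite types with $|x-y|\le j$ and $\sigma_x\ne\sigma_y$. Either the bond itself is such a pair, or a site of the other type lies within distance $j$ of both endpoints and disagrees with one of them.

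*Contours.* Thicken the set of zero cells by 9 cells. A *contour* is the set $S$ of zero cells in one connected component $D=\bigcup_{u\in S}Q_u^9$ of the result. Contours are almost surely finite, since bad cells are rare and have finite range of dependence.

In each component $H$ of the complement of $D$, the cells adjacent to $D$ form a connected set [19,23]. They thus share a nonzero label $s(H)$.

Suppose that a large site has spin $-1$. Either its cell is in the thickened set, or it lies in a finite region of minus cells whose outer boundary is in that set. In both cases some $D$ contains or surrounds the site.

There are at most $C_0^N$ such sets $S$ with $N$ cells, where $C_0$ depends only on $d$. At least half the cells of a given $S$ are bad with probability at most $2^N\eta_0^{N/(2\cdot21^d)}$. For small $\eta_0$ these cases contribute at most $\eta/2$ in total. We may therefore assume that $S$ has at least $N/2$ good cells.

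*Removing a contour.* Let $\bar D$ be $D$ together with all small clusters that meet it. Let $s$ be the label of the infinite component of the complement of $D$. Define

$$\sigma'=s\ \text{ on }\bar D,\qquad \sigma'=s\,s(H)\,\sigma\ \text{ on }H\setminus\bar D.$$

A region enclosed by minus cells lies in the cube $\Lambda$, so $\sigma'$ obeys the boundary condition. Given $S$ and the disorder, the map $\sigma\mapsto\sigma'$ is at most $e^{CN}$ to one. It changes only hoppings that touch $\bar D$, and $|\bar D|\le CN$.

Let $\Omega_0(h)={\rm Tr}\min(h,0)$. Then $\Omega_0-\Omega={\rm Tr}\,\psi(h)$, where $\psi(e)=T\ln(1+e^{-|e|/T})$ has total variation $2T\ln2$. The matrix $h_\sigma-h_{\sigma'}$ has rank at most $2|\bar D|$, which bounds the difference of the eigenvalue counting functions. Replacing $\Omega$ by $\Omega_0$ thus changes $\Omega(\sigma)-\Omega(\sigma')$ by at most $CNT$.

Let $h'=h_{\sigma'}$, and let $\tilde h$ keep only the hoppings present in both $h_\sigma$ and $h'$.

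*Energy lost.* A bond present in $h_\sigma$ but absent from $h'$ joins $\bar D$ to a site $y\notin\bar D$ with $\sigma'_y=-s$. The cell of $y$ is adjacent to $D$, so it is good and labelled $s(H)$.

The site $y$ is not large, since that would give $\sigma'_y=s$. The bond is not active, since the small cluster of $y$ would then belong to $\bar D$. So (4) applies at $T=0$ to each of these bonds, and

$$\Omega_0(h_\sigma)-\Omega_0(\tilde h)\ge-CN\lambda^{2j+2}.\tag{5}$$

*Energy gained.* Let $\gamma$ and $\gamma'$ project on the negative eigenspaces of $\tilde h$ and $h'$, and put $Z=\gamma-\gamma'$. The matrix $\gamma$ has no elements between sites with opposite $\sigma$, while $h'-\tilde h$ has only such elements. Hence

$$\Omega_0(\tilde h)-\Omega_0(h')={\rm Tr}\,h'Z={\rm Tr}\,|h'|Z^2=\sum_x\big\||h'|^{1/2}Z|x\rangle\big\|^2.\tag{6}$$

The second equality, a standard device [24], follows from $\gamma'Z^2\gamma'=-\gamma'Z\gamma'$ and $(1-\gamma')Z^2(1-\gamma')=(1-\gamma')Z(1-\gamma')$. Every term of (6) is nonnegative, so resonant regions cannot cancel the gain made elsewhere.

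Take a witness $x,y$ at distance $l\le j$. We have $\gamma_{xy}=0$, and $\sigma'$ is constant on all shortest paths from $x$ to $y$. By (3),
$$|Z_{xy}|=\lambda^l|A(x,y)|+O(\lambda^{l+1})\ge\delta\lambda^j/2.$$
On the other hand, Lemma 1(a) for $h'$ and $\|Z\|\le1$ give
$$|Z_{xy}|\le C\lambda^{j+1}+(2/\delta)^{1/2}\big\||h'|^{1/2}Z|x\rangle\big\|.$$
The term $x$ in (6) is therefore at least $\delta^3\lambda^{2j}/32$. Each site serves as a witness for at most $19^d$ cells. Combining this with (5),

$$\Omega(\sigma)-\Omega(\sigma')\ge N\big(c_1\lambda^{2j}-C\lambda^{2j+2}-CT\big),\qquad c_1>0.$$

For $T\le c\lambda^{2j}$ with $c$ small, this outweighs both entropy factors $e^{CN}$ and $C_0^N$. The sum over contours is then at most $\eta/2$. Thus $x$ is large and has spin $-1$ with probability at most $\eta$, which proves (a).

For (b), let $x$ be a small site in a good cell, farther than $L$ from $\Lambda^c$. Flipping its cluster switches at most $2dL^d$ bonds, all covered by (4). Hence
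$$|\langle\sigma_x\rangle|\le C(\lambda^{2j+2}/T+\lambda^2)\le\eta$$
when $T/\lambda^{2j+2}$ is large. Bad cells contribute at most $\eta$, finite large clusters at most $\eta$, and reversed large sites at most $2\eta$. This gives $|\mathbb E\langle\sigma_x\rangle-\theta_j|\le5\eta$. ∎

### E. Localization

Thermal spins are correlated with the site energies, so the usual theorems for independent disorder do not apply directly. We adapt the fractional moment method of Ref. [25].

**Proposition 3.** Fix an integer $M\ge1$ and put $s=1/(8M)$. For small $\lambda$, all $T\ge\lambda^M$ and all nonreal $z$,

$$\mathbb E\big\langle|(h_\sigma-z)^{-1}_{xy}|^s\big\rangle\le C_\lambda e^{-|x-y|}.\tag{7}$$

This also holds in the Heisenberg model.

*Proof.* Put $R=4M$. For a set $U\ni x$, let $G_U$ be the resolvent of the restriction to $U$. Let $B=U\cap B(x,R)$ and $Y=\|1_BG_U1_B\|$. Put $\xi=1$ if $|v_w-{\rm Re}\,z|<\lambda^{1/2}$ at some site of $B$, and $\xi=(2d\lambda^{1/2})^R$ otherwise.

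For $w\in B$ at distance $R$ from $x$, we have $|G_U(x,w)|\le\xi Y$. In the second case this follows by applying $R$ times the equation
$$(v_{x'}-z)G_U(x',w)=-\sum_{x''}V_{x'x''}G_U(x'',w),\qquad x'\ne w.$$
For $y\notin B$ the resolvent identity then gives
$$|G_U(x,y)|\le\xi Y\sum_{w'\in U,\ |w'-x|=R+1}|G_{U\setminus B}(w',y)|.$$

Iterate $N=\lfloor|x-y|/(R+1)\rfloor$ times. The result is a sum of at most $C^N$ products $\xi_1Y_1\cdots\xi_NY_NY_{N+1}$, where the last set $B_{N+1}$ consists of $y$ and the last $w'$. In each product the sets $B_i$ are deterministic and disjoint, and $Y_i$ does not involve the energies in earlier sets. The $\xi_i$ are independent, so
$$\mathbb E\prod_i\xi_i^{2s}\le(C\lambda^{1/2})^N.$$

Now condition on the spins, the energies outside $B_i$, and the energy differences inside $B_i$. One variable remains, a common shift $\tau$. We have $0\le\partial\Omega/\partial\tau\le|B_i|$, and the Lorentzian has logarithmic derivative at most one in modulus. The conditional density of $\tau$ thus has logarithmic derivative at most $|B_i|(1+1/T)$ in modulus. Being normalized, it is bounded by $C\lambda^{-M}$.

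By the Schur complement formula, $Y_i=\|(\tau+F)^{-1}\|$, where $F$ is independent of $\tau$ and has imaginary part of definite sign. For such matrices the set of $\tau$ with $Y_i>u$ has length at most $C|B_i|/u$ [26]. The conditional mean of $Y_i^{2s}$ is therefore at most $C\lambda^{-2sM}=C\lambda^{-1/4}$.

Integrate $Y_1,Y_2,\dots$ in this order and use the Cauchy–Schwarz inequality. The left side of (7) is at most $C\lambda^{-1/8}(C\lambda^{1/8})^N$, which proves the claim. ∎

## III. RESULTS AND DISCUSSION

We now restore $\Gamma$. Suppose that $q$ is not one of the thresholds $p_j$, and define

$$k=\min\{j\ge2:\ p_j<q\}.$$

**Theorem.** Let $d=2$, or let $d\ge3$ and $q<p_1$. There are constants $c,C>0$, depending only on $d$ and $p$, such that for all sufficiently large $\Gamma/t$,

$$c\,\frac{t^{2k}}{\Gamma^{2k-1}}\le T_C\le C\,\frac{t^{2k}}{\Gamma^{2k-1}}.\tag{8}$$

If $T=\Gamma(t/\Gamma)^\alpha$ and $\Gamma/t\to\infty$, then

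$$m\to\begin{cases}0,&\alpha<2k,\\ \theta_j>0,&2j<\alpha<2j+2,\quad j\ge k.\end{cases}\tag{9}$$

For each fixed $\alpha$ and large $\Gamma/t$, the electrons are localized at all energies in the sense of (7).

*Proof.* By Lemma 2(a), the $(k-1)$-clusters have an exponential tail. Proposition 1 gives the upper bound in (8) and the first line of (9). Proposition 2(b) gives the second line. With $j=k$ and $\eta<\theta_k/5$ it also gives the lower bound in (8). The last statement is Proposition 3 with $M\ge\alpha$. ∎

The symmetry stays broken at all lower temperatures, since by Proposition 2(a) the infinite $k$-cluster remains polarized.

On the square lattice, $p_2\le p_1<1/2$. At half filling $T_C$ is therefore of order $t^4/\Gamma^3$. On the cubic lattice, $p_1$ is the threshold of the fcc lattice with first and second neighbors. Path counting gives $p_1\ge1/17$, and the published numerical estimate is $0.136$ [27]. Below this concentration of electrons or holes, Eq. (1) is too large by a factor of order at least $(\Gamma/t)^2$.

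Each threshold crossed on lowering the concentration costs a further factor $(t/\Gamma)^2$. Path counting gives $p_j\ge cj^{-d}$, and comparison with percolation of occupied cubes of side $\lfloor j/d\rfloor$ gives $p_j\le Cj^{-d}$. Thus $k$ is of order $q^{-1/d}$, and no single power of $t/\Gamma$ describes all concentrations.

Equation (1) fails because the kinetic energy of order $t^2/\Gamma$ is stored in the 1-clusters, which are finite. The ordering temperature is set by the much weaker exchange between them. The same hierarchy replaces the nearly spin-1/2 magnetization curve of Ref. [4] by the plateaus (9).

Proposition 1 uses only that the site energies have a bounded density. The upper bound in (8) therefore also applies to the Heisenberg model with uniform disorder studied in Ref. [11]. Given the numerical value of $p_1$, its Curie temperature at filling $0.1$ falls at least as fast as the inverse cube of the disorder width. This is an asymptotic statement, and it does not conflict with data at moderate disorder.

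For transport, the Kubo–Greenwood conductivity at energy $E$ is proportional to the limit $\zeta\to0$ of [28]
$$\zeta^2\sum_y|x-y|^2\,\mathbb E\big\langle|(h_\sigma-E-i\zeta)^{-1}_{xy}|^2\big\rangle.$$
The resolvent is bounded by $1/\zeta$, so (7) makes this $O(\zeta^s)$, uniformly in $E$. The dc conductivity of the model vanishes on both sides of $T_C$. The ferromagnetic and paramagnetic insulators of Ref. [4] thus exist in the lattice model, and at strong disorder the magnetic transition separates these two phases.

Three questions remain open.

1. For $d\ge3$ and $q>p_1$, Propositions 1 and 2 give only $c\,t^4/\Gamma^3\le T_C\le C\,t^2/\Gamma$. When the 1-active bonds percolate, they form two interpenetrating infinite clusters, with their low sites on opposite sublattices. Our contours do not control the relative orientation of these clusters. The exponent exactly at a threshold is also undetermined.

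2. We have not computed the constants. The results do not reach the value $\Gamma=1.8t$ used in the resistivity fits of Ref. [4], and they say nothing about the metallic phases.

3. The lower bound on $T_C$ is proved for Ising core spins only. Finite Hund coupling, superexchange and lattice distortions are not included.

In summary, at strong disorder the model of Allub and Alascio orders as an Anderson insulator. In two dimensions, and at low doping in three, its Curie temperature is of order $t^{2k}/\Gamma^{2k-1}$, with $k$ fixed by percolation, and its magnetization plateaus are percolation probabilities.
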